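\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}

\title[The affine Bernstein problem in high dimensions]
{A conservation law for the affine Bernstein problem in dimensions ten and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trudinger and Wang, and also OpenAI, recently constructed a smooth entire
affine maximal graph in dimension ten which is not a paraboloid.
We give a shorter, self-contained construction, valid in every dimension
$n\ge 10$. A conservation law turns the fourth order equation for the profile
into an autonomous system in the plane, and global existence then comes down to
the inequality $(n-2)(n-10)\ge0$.
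\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the affine Bernstein problem of Chern and Calabi
\cite{Ch,Ca}, which asks whether elliptic paraboloids are the only entire convex
graphs that are critical for affine area. For a function $u$ on $\R^n$ with
positive definite Hessian, the Euler equation of the affine area
$\int(\det D^2u)^{1/(n+2)}$ is
\begin{equation}\label{ame}
 U^{ij}w_{ij}=0,\qquad w=(\det D^2u)^{-\frac{n+1}{n+2}} .
\end{equation}
Here $(U^{ij})$ is the cofactor matrix of $D^2u$, and repeated indices are summed.

For minimal graphs, the Bernstein property fails from dimension eight on
\cite{BDG}. For the equation $\det D^2u=1$ it holds in all dimensions, by the
theorem of J\"orgens, Calabi and Pogorelov \cite{P}. For \eqref{ame}, Trudinger
and Wang \cite{TW1} proved it when $n=2$, and found the singular solution
\begin{equation}\label{cone}
 u(x,t)=\sqrt{t^2+|x|^9},\qquad (x,t)\in\R^9\times\R .
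\end{equation}
They conjectured that the property holds for $n\le9$ and fails for $n\ge10$.
The dimensions $3\le n\le9$ are treated in the recent preprint \cite{O2}.

Two constructions of a smooth counterexample for $n=10$ are known. Both replace
\eqref{cone} by
\begin{equation}\label{ansatz}
 u(x,t)=\sqrt{t^2+\phi(x)^2},
\end{equation}
with $\phi$ positive and radial, and both must show that the solution of a
fourth order ODE does not break down at a finite radius. Trudinger and Wang
\cite{TW2} touch the solution from below by a rescaling of \eqref{cone}, appeal
to the uniqueness of maximizers of affine area, and then estimate the second and
third derivatives of the profile. The proof of OpenAI \cite{O1} is more
elementary. It starts the solution by means of a pair of integral equations, and
finds three combinations of logarithmic derivatives that satisfy a cooperative
system with an invariant box. The resulting bounds are then used to continue the
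solution of the original ODE.

Our observation is that the fourth order ODE need not be solved at all.
The class of graphs \eqref{ansatz} is preserved by a one-parameter group of
volume preserving dilations, so the ODE has a first integral. Setting this
integral equal to zero leaves a closed system for the two quantities
\[
 a=r\phi'/\phi,\qquad b=r\phi''/\phi' .
\]
The singular initial value problem at $r=0$ becomes a single first order
equation. Global existence follows by computing the sign of $b'$ at the first
radius where $b=(n-3)/2$, and $\phi$ is recovered by a quadrature. We also
shorten the passage from \eqref{ame} to the ODE by working in coordinates in
which the affine metric splits.

The dimension is a free parameter throughout. This matters, because the
constructions in \cite{TW2,O1} are carried out for $n=10$, and the case $n>10$
does not follow by adding a quadratic function of the extra variables
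(Remark \ref{product}).

The ansatz \eqref{ansatz} is taken from \cite{TW1,TW2,O1}, and Lemma
\ref{separation} is another form of the reduction in \cite[Section 2]{O1}. The
variables $a,b$, and the idea of bounding them by constants read off from
\eqref{cone}, are in \cite{O1}. Trapping an orbit of a planar system is a
familiar device from the work on minimal cones in \cite{BDG}. The first
integral, an instance of Noether's principle \cite{N}, appears in neither
\cite{TW2} nor \cite{O1}.

Section 2 states the theorem and recalls two classical facts, with their proofs.
Section 3 contains the construction. The results of \cite{TW2} on the affine
Plateau problem and on solutions with a growth condition are not considered here.

\section{Main result and preliminaries}

\subsection{Main result}
We prove the following statement, which is Theorem 2.1 of \cite{TW2}.

\begin{Theorem}\label{main}
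For every $n\ge10$, equation \eqref{ame} has a solution $u\in C^\infty(\R^n)$
whose Hessian is positive definite everywhere and which is not a quadratic
polynomial.
\end{Theorem}

\subsection{The affine metric}
Put $\rho=(\det D^2u)^{-1/(n+2)}$, and let $g=\rho\,D^2u$ be the affine metric.
Then $w=\rho^{n+1}$, $\sqrt{\det g}=\rho^{-1}$ and $g^{ij}=\rho^{n+1}U^{ij}$.
Hence $(n+1)\sqrt{\det g}\,g^{ij}\rho_j=U^{ij}w_j$. Since $\p_iU^{ij}=0$, we
obtain the well known form of \eqref{ame} (see \cite{Ca,TW1})
\begin{equation}\label{harm}
 \Delta_g\,\rho=0 .
\end{equation}

\subsection{A singular first order equation}
The next lemma is a special case of a theorem of Briot and Bouquet \cite{BB}.

\begin{Lemma}\label{briot}
Let $G(a,b)$ be real analytic near $(0,1)$, with $G(0,1)=0$ and
$G_b(0,1)=-\mu<0$. Then there is a real analytic function $\beta$ near $a=0$
such that $\beta(0)=1$ and $a\beta'(a)=G(a,\beta(a))$.
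\end{Lemma}

\begin{proof}
Extend $N(a,v)=G(a,1+v)+\mu v$ holomorphically. Choose $0<\delta\le\epsilon$ so
that $|N_v|\le\mu/2$ for $|a|,|v|\le\epsilon$, and $|N(a,0)|\le\mu\epsilon/2$ for
$|a|\le\delta$. Consider the holomorphic functions $v$ on $\{|a|<\delta\}$ that
are real on the real axis and satisfy $v(0)=0$, $|v|\le\epsilon$. The map
$Tv(a)=\int_0^1s^{\mu-1}N(sa,v(sa))\,ds$ preserves this set and has Lipschitz
constant at most $\frac12$ in the supremum norm. Its fixed point satisfies
$av'+\mu v=N(a,v)$, and we take $\beta=1+v$.
\end{proof}

\section{The affine Bernstein problem}

From now on $m=n-1$, and points of $\R^n$ are written $(x,t)\in\R^m\times\R$.

\subsection{Reduction to an ODE}
Let $\phi\in C^\infty(\R^m)$ be positive, with positive definite Hessian. Denote
\[
 (\phi^{ij})=(D^2\phi)^{-1},\qquad
 f=\Big(\frac{\det D^2\phi}{\phi}\Big)^{\frac1{n+2}} .
\]

\begin{Lemma}\label{separation}
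The function \eqref{ansatz} has positive definite Hessian, and it solves
\eqref{ame} if and only if
\begin{equation}\label{reduced}
 \p_i\big(\phi\,\phi^{ij}f_j\big)=f\quad\text{in }\R^m .
\end{equation}
\end{Lemma}

\begin{proof}
Use the coordinates $(x,\tau)$ given by $t=\phi\sinh\tau$, so that
$u=\phi\cosh\tau$. As quadratic forms,
\[
 D^2u=\frac{\phi}{u}\,D^2\phi+\frac{(\phi\,dt-t\,d\phi)^2}{u^3}
     =\frac{D^2\phi+\phi\,d\tau^2}{\cosh\tau}>0 .
\]
Since $dx\,dt=\phi\cosh\tau\,dx\,d\tau$, this gives
$\det D^2u=(f/\cosh\tau)^{n+2}$. Therefore
\[
 \rho=\frac{\cosh\tau}{f},\qquad g=\frac{D^2\phi+\phi\,d\tau^2}{f},
\]
and $g$ has volume form $\phi f\,dx\,d\tau$. It follows that
\[
 \phi f\,\Delta_g\rho=\p_i\big(\phi f^2\phi^{ij}\rho_j\big)+f^2\rho_{\tau\tau}
 =\big[f-\p_i(\phi\,\phi^{ij}f_j)\big]\cosh\tau ,
\]
and the lemma follows from \eqref{harm}.
\end{proof}

Now let $\phi$ be a function of $r=|x|$. Write a prime for $d/dr$ and a dot for
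$r\,d/dr$. For $r>0$ the eigenvalues of $D^2\phi$ are $\phi''$ and, with
multiplicity $m-1$, $\phi'/r$. Set
\begin{equation}\label{abq}
 a=\frac{r\phi'}{\phi}>0,\qquad b=\frac{r\phi''}{\phi'}>0,\qquad
 q=\frac{\phi f'}{r\phi''f},
\end{equation}
so that $\dot f=abq\,f$. Logarithmic differentiation of $a$ and of
$f^{m+3}=b\,(\phi'/r)^m/\phi$ gives the identities
\begin{equation}\label{ident}
 \dot a=a(1+b-a),\qquad \dot b=b\big[a+m-mb+(m+3)abq\big].
\end{equation}
The vector field $\phi\,\phi^{ij}f_j$ equals $fq\,x$. So for $x\ne0$, equation
\eqref{reduced} is the fourth order ODE
\begin{equation}\label{ode}
 \dot q=1-mq-abq^2 .
\end{equation}

\subsection{A first integral}
Equation \eqref{ode} is implied by an algebraic relation between $a$, $b$ and
$q$. The source of this relation is explained in Remark \ref{noether}.

\begin{Lemma}\label{integral}
Suppose that for all $r>0$,
\begin{equation}\label{relation}
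 (2a+m)\,q=2-\frac1b .
\end{equation}
Then \eqref{ode} holds.
\end{Lemma}

\begin{proof}
Write $\sigma=2a+m$. Differentiate \eqref{relation} and use \eqref{ident}, then
substitute $1/b=2-\sigma q$ and $2b-1=\sigma bq$:
\begin{align*}
 \sigma\dot q&=\frac{a+m}{b}-m+(m+3)aq-2aq(1+b-a)\\
 &=(a+m)(2-\sigma q)-m+aq\,(\sigma-\sigma bq)\\
 &=\sigma\,(1-mq-abq^2).\qedhere
\end{align*}
\end{proof}

By \eqref{ident}, the relation \eqref{relation} holds exactly when $(a,b)$ solves
the planar system
\begin{equation}\label{plane}
 \dot a=a(1+b-a),\qquad \dot b=b\,Q(a,b),
\end{equation}
where
\[
 Q(a,b)=a+m-mb+(m+3)\,\frac{a(2b-1)}{2a+m}.
\]

\subsection{The counterexample in dimensions $n\ge10$}
We solve \eqref{plane} starting from the rest point $(0,1)$.
The function $G=bQ/(1+b-a)$ satisfies $G(0,1)=0$ and $G_b(0,1)=-m/2$. Let $\beta$
be given by Lemma \ref{briot}. For small $r$, define $a(r)$ and $b(r)$ by
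\[
 r^2=a\exp\int_0^a\Big(\frac{2}{1+\beta(s)-s}-1\Big)\frac{ds}{s},
 \qquad b=\beta(a).
\]
The integrand is analytic at $s=0$. Hence $a=r^2+O(r^4)$ and $b=1+O(r^2)$ are
analytic functions of $r^2$. Differentiating the two formulas shows that they
solve \eqref{plane}.

The vector field in \eqref{plane} is smooth on $\{a>-m/2\}$. Continue the
solution to its maximal interval $0<r<R$. Both axes are invariant, so $a$ and $b$
stay positive. Define
\[
 \phi(r)=\exp\int_0^r\frac{a(s)}{s}\,ds,\qquad 0\le r<R .
\]
Then $r\phi'/\phi=a$, and $r\phi''/\phi'=\dot a/a+a-1=b$, in agreement with
\eqref{abq}. In particular $\phi'>0$ and $\phi''>0$ for $r>0$. Near $r=0$, the
function $\phi=1+\frac12r^2+O(r^4)$ is analytic in $r^2$. Thus $\phi(|x|)$ is
smooth and positive on $\{|x|<R\}$, with positive definite Hessian. It remains
to show that $R=\infty$, and this is where the dimension enters.

\begin{Lemma}\label{bound}
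If $n\ge10$, then $a<\frac m2$ and $b<\frac m2-1$ on $(0,R)$.
\end{Lemma}

\begin{proof}
On any interval $(0,r_0]$ where $b\le\frac m2-1$, we have
\[
 \big(r\phi'-\tfrac m2\phi\big)'=\big(b+1-\tfrac m2\big)\phi'\le0 .
\]
As $r\phi'-\frac m2\phi$ is negative at $r=0$, it follows that $a<\frac m2$ on
$(0,r_0]$. So it is enough to bound $b$. We have $b(0)=1<\frac m2-1$. Suppose
that $b$ first reaches $\frac m2-1$ at some $r_0<R$. Then $\dot b(r_0)\ge0$. But
at $r_0$ we have $a<\frac m2$, hence $\frac{a}{2a+m}<\frac14$, and
\[
 \frac{\dot b}{b}<\frac m2+m-m\Big(\frac m2-1\Big)+\frac{(m+3)(m-3)}4
 =-\frac{(n-2)(n-10)}4\le0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bound}, $(a,b)$ stays in a compact subset of $\{a>-m/2\}$, so
$R=\infty$. Since $(a,b)$ solves \eqref{plane}, Lemma \ref{integral} shows that
$\phi$ satisfies \eqref{reduced} for $x\ne0$, and hence everywhere by continuity.
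By Lemma \ref{separation}, $u=\sqrt{t^2+\phi(|x|)^2}$ is a smooth solution of
\eqref{ame} on $\R^n$ with positive definite Hessian. It is not a quadratic
polynomial, because $u(0,t)=\sqrt{1+t^2}$.
\end{proof}

The following remarks are not used in the proof.

\begin{Remark}\label{noether}
The linear maps $(x,t,u)\mapsto(\lambda^2x,\lambda^{-m}t,\lambda^{-m}u)$ have
determinant one, so they preserve affine area. They also preserve the form
\eqref{ansatz}. The corresponding conserved quantity is $r^m\phi f\,h$, where
$h=(2a+m)q+1/b-2$. Indeed, \eqref{ident} and \eqref{ode} give
$\dot h=-(m+a+abq)h$. For a profile that is smooth at the origin the constant is
zero, so nothing is lost by imposing \eqref{relation}. When $n=10$, the bounds in
Lemma \ref{bound} are the values $a=\frac92$, $b=\frac72$ of the singular
solution \eqref{cone}.
\end{Remark}

\begin{Remark}\label{product}
In \cite[Remark 3.3]{TW2}, the case $n>10$ is deduced from a solution $u$ on
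$\R^{10}$ by forming $u+\frac12|y|^2$, $y\in\R^{n-10}$. However, the exponent in
\eqref{ame} depends on $n$. With $w=(\det D^2u)^{-11/12}$ and
$\kappa=\frac{12(n+1)}{11(n+2)}>1$, the equation for the sum reads
\[
 0=U^{ij}(w^\kappa)_{ij}=\kappa(\kappa-1)\,w^{\kappa-2}\,U^{ij}w_iw_j .
\]
This forces $\det D^2u$ to be constant, and then $u$ is quadratic \cite{P}.
The statement of \cite[Theorem 2.1]{TW2} is nevertheless correct for all
$n\ge10$, as the proof above shows.
\end{Remark}

\end{document}
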